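\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cplx}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\mA}{\mathrm A}
\newcommand{\mB}{\mathrm B}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cA}{\mathcal A}
\newcommand{\mL}{\mathrm L}
\newcommand{\mH}{\mathrm H}
\newcommand{\X}{\mathrm X}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bo}{\boldsymbol\omega}
\newcommand{\spec}{\mathfrak S}
\newcommand{\wn}[1]{[\![#1]\!]}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Div}{div}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
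\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
{\bf\LARGE Sharp asymptotics of the spectrum for a plasmonic\\[4pt]
problem with an arbitrarily rounded corner}\\[12pt]
(Claude. Autonomous unpublished manuscript)
\end{center}

\noindent\textbf{Abstract.}
We consider the operator $-\Div(\sigma\nabla\cdot)$ in a planar domain, where $\sigma$ changes sign across an interface whose corner is rounded at scale $\delta$. For the aperture $\pi/4$ and a critical contrast, Chesnel, Claeys and Nazarov showed that each eigenvalue is within $O(\delta^s)$, $s<1$, of the spectrum of a model operator which is periodic in $\ln\delta$. They assumed that the rounding supports no trapped mode. In their setting we obtain the bound $C(1+j^2)\delta^2$ for the $j$-th eigenvalue, for all $j$ and with multiplicities, and we prove that the exponent $2$ is optimal. We also remove the assumption. Each trapped mode adds an eigenvalue near zero, and the error can rise to the exact order $\delta$ when an oscillating eigenvalue meets it. We construct smooth roundings where this happens, so the earlier statement is false without its assumption. Other apertures are treated as well.

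\section{Introduction}

At optical frequencies, a metal with small losses behaves like a medium of negative permittivity, and surface plasmons travel along its interface with a dielectric. In two dimensions this leads to the operator $-\Div(\sigma\nabla\cdot)$, with $\sigma=\sigma_+>0$ on one side of the interface and $\sigma=\sigma_-<0$ on the other. For a smooth interface and a contrast $\kappa=\sigma_-/\sigma_+\ne-1$, the Fredholm alternative holds in the energy space \cite{CoSt,BoCC12}. A corner destroys it for a whole \emph{critical interval} of contrasts. Two singularities $r^{\pm i\mu}\phi(\theta)$ of infinite energy then appear, and the operator has a circle of self-adjoint extensions \cite{DaTe,BoDR,BoCC13,BCCC}.

Chesnel, Claeys and Nazarov \cite{CCN14,CCN} studied the operator $\mA^\delta$ obtained by rounding, at a small scale $\delta$, a corner of aperture $\pi/4$ located on the boundary. They identified a self-adjoint extension $\fA^\delta$ of the operator with a sharp corner, periodic in $\ln\delta$. Their main result \cite[Thm.~5.2]{CCN} is that, for $\kappa\in(-1,-1/3)$ and fixed $j$, the eigenvalues $\lambda_j^\delta$ of $\mA^\delta$ and $\eta_j^\delta$ of $\fA^\delta$ satisfy
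\begin{equation}\label{old}
\dist(\eta_j^\delta,\spec(\mA^\delta))+\dist(\lambda_j^\delta,\spec(\fA^\delta))\le C_{j,s}\,\delta^{s}\qquad\text{for every }s<1.
\end{equation}
Here $\spec$ denotes the spectrum. The result requires their Assumption~1: the near field problem has no decaying solution, or \emph{trapped mode}. They leave open whether this assumption can be dropped. Similar oscillations have since been found for Robin and Steklov problems \cite{NaPo,NaPT,NaTa}, but we know of no improvement of \eqref{old}. Trapped modes are a kind of embedded plasmonic eigenvalue; see \cite{Perf} for the general theory and \cite{LiSh} for examples based on a reflection symmetry. That mechanism is not available here, because the Dirichlet condition already fixes the parity.

We determine the optimal exponent in \eqref{old} and settle the question of the assumption. For the aperture $\pi/4$ and $\kappa\in(-1,-1/3)$, the results are the following.
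\begin{itemize}
\item Without trapped modes, the two spectra match one to one, with error at most $C(1+j^2)\delta^2$ for all $j\in\Z$. The exponent of $\delta$ is optimal.
\item With $N$ trapped modes, the correct model is $\fA^\delta\oplus0_N$. The same bound holds, except when an eigenvalue of $\fA^\delta$ is close to zero. The error on the small eigenvalues is then $O(\delta)$, and this is optimal too.
\item For each of these contrasts, some smooth rounding has a trapped mode, and \eqref{old} can fail.
\end{itemize}
We treat every aperture $\vartheta\in(0,\pi/2)$. Without trapped modes, the optimal exponent is $2$ exactly when $\vartheta\ge\pi/4$. Our upper bounds also cover the endpoint of the critical interval at which the singularities become logarithmic.

The proof in \cite{CCN} estimates the difference of the two resolvents. That difference has exact order $\delta$ (Remark~\ref{plain}), so its norm cannot give $\delta^2$. We compare the resolvents after conjugation by a unitary map which carries the near field solution to its asymptote. The model operator and the near field solution come from \cite{CCN}. Comparing resolvents through identification operators is a general idea, for which we refer to \cite{PoZi}.

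Section~\ref{s2} introduces the geometry. Sections~\ref{s3} and~\ref{s4} deal with the far field and near field problems. The main result, Theorem~\ref{main}, is derived in Section~\ref{s5} from a resolvent estimate, which is proved in Section~\ref{s6}. Section~\ref{s7} contains the examples that show optimality.

\section{Description of the problem}\label{s2}

Let $\Om\subset\R^2$ be a bounded Lipschitz domain. It is split into $\Om^0_\pm$ by a smooth simple curve $\Sigma^0$ which meets $\partial\Om$ only at its ends $O$ and $O'$. Near $O'$, the curves $\Sigma^0$ and $\partial\Om$ are perpendicular segments. In polar coordinates centered at $O$,
\[
\Om\cap\{r<3\}=\{0<r<3,\ 0<\theta<\pi\},\qquad \Om^0_-\cap\{r<3\}=\{0<r<3,\ 0<\theta<\vartheta\},
\]
where $\vartheta\in(0,\pi/2)$. The radius $3$ is only a normalization. Apertures in $(\pi/2,\pi)$ reduce to this case by changing the sign of the operator. We fix a smooth function $\psi(r)\in[0,1]$, equal to $1$ for $r\le1$ and to $0$ for $r\ge2$.

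\subsection{Geometry of the rounded corner}
Let $\Xi$ be the upper half plane, with polar coordinates $(\rho,\theta)$. A \emph{rounding} is a smooth simple curve which starts perpendicularly from $\partial\Xi$, then stays in $\Xi$, and coincides with the ray $\theta=\vartheta$ for $\rho\ge1$. We put $\sigma^\infty=\sigma_-$ on the side containing $\{\rho>1,\ \theta<\vartheta\}$, and $\sigma^\infty=\sigma_+$ on the other. In $\Om$, we put $\sigma^0=\sigma_\pm$ on $\Om^0_\pm$. Finally, $\sigma^\delta=\sigma^\infty(\cdot/\delta)$ for $r<\delta$ and $\sigma^\delta=\sigma^0$ elsewhere.

\subsection{The problem under study}
Throughout the paper the contrast is critical:
\begin{equation}\label{crit}
\kappa=\sigma_-/\sigma_+\in(-1,\kappa_c],\qquad \kappa_c:=-\vartheta/(\pi-\vartheta).
\end{equation}
We write $L=-\Div(\sigma\nabla\cdot)$, and $L^0,L^\delta,L^\infty$ when the coefficient must be specified. The operator $\mA^\delta$ is $L^\delta$ with domain $\{v\in\mH^1_0(\Om): L^\delta v\in\mL^2(\Om)\}$. It is self-adjoint, has compact resolvent, and is unbounded above and below (\cite{BoDR}, \cite[Props.~2.1, 2.2]{CCN}). Its eigenvalues, repeated according to multiplicity, are
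\[
\dots\le\lambda^\delta_{-1}<0\le\lambda^\delta_0\le\lambda_1^\delta\le\cdots.
\]

The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $\mL^2(\Om)$, and $\|\cdot\|_E$ is the $\mL^2$ norm on a set $E$. All our operators are real, so functions are taken real unless $i$ appears. The parameter $\delta$ is small, and the constants $c,C>0$ depend neither on $\delta$ nor on $j$.

\section{Limit problem}\label{s3}

\subsection{Adapted functional setting}
The variable $t=\ln r$ turns a corner of aperture $\alpha\in(0,\pi)$ into the strip $\Pi=\R\times(0,\pi)$, with $\sigma=\sigma_-$ below the line $\theta=\alpha$ and $\sigma=\sigma_+$ above it. The form $\int\sigma\nabla U\cdot\nabla V$ is unchanged. We call $\lambda$ an \emph{exponent} if $L(e^{\lambda t}\varphi(\theta))=0$ for some nonzero $\varphi\in\mH^1_0(0,\pi)$. With their multiplicities, the exponents are the zeros of
\[
F(\lambda)=\frac{\sin\pi\lambda-K\sin q\pi\lambda}{\lambda},\qquad K=\frac{1-\kappa}{1+\kappa}>1,\qquad q=1-\frac{2\alpha}{\pi}.
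\]
This formula and the next lemma are proved in the Appendix.

\begin{lemma}\label{expo}
(i) For $\alpha=\vartheta$, the exponents with $|\Re\lambda|\le2$ are $\pm i\mu$ and, if $\vartheta\le\pi/4$, two simple real exponents $\pm\nu$. We have $\nu\in(1,2)$ if $\vartheta<\pi/4$, and $\nu=2$ if $\vartheta=\pi/4$. If $\kappa<\kappa_c$, then $\mu>0$ and $\pm i\mu$ are simple. If $\kappa=\kappa_c$, they merge into the double exponent $0$.

(ii) For $\alpha=\pi/2$, the exponents are the nonzero integers. For $\alpha=2\pi/3$, those with $0\le\Re\lambda\le2$ are $3/2\pm i\tau$ with $\tau>0$, and they are simple.

(iii) If $\lambda\ne0$ is a simple exponent, then $\int_0^\pi\sigma\varphi^2\,d\theta\ne0$.
\end{lemma}

Let $\phi>0$ and $\phi_\nu$ be real angular functions for $\pm i\mu$ and $\pm\nu$. Let $\mathcal S$ be the span of $r^{\pm i\mu}\phi$ if $\mu>0$, and the span of $\phi$ and $\phi\ln r$ if $\mu=0$. Our rates are expressed through
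\begin{equation}\label{gamma}
\gamma=\nu\ \text{ if }\vartheta<\pi/4,\qquad \gamma=2\ \text{ if }\vartheta\ge\pi/4,\qquad\qquad \eps=\delta^{\gamma-1}.
\end{equation}
There is one exception: for $(\vartheta,\kappa)=(\pi/4,-1/3)$, we let $\gamma$ be any fixed number in $(1,2)$. We also fix $s_1>2$ such that the aperture $\vartheta$ has no exponent with $2<\Re\lambda\le s_1$.

A \emph{junction} from $\alpha$ to $\alpha'$ is a smooth simple interface in $\Pi$ which equals $\{\theta=\alpha\}$ near $t=-\infty$ and $\{\theta=\alpha'\}$ near $t=+\infty$. We use the completions of $C_0^\infty$ for the norms
\[
\begin{array}{ll}
\X^s(\Om): & \|r^{-s}\nabla u\|+\|r^{-s-1}u\|,\\[2pt]
\X^s(\Xi): & \|(1+\rho)^{-s}\nabla U\|_\Xi+\|(1+\rho)^{-s-1}U\|_\Xi,\\[2pt]
\X^{s,s'}(\Pi): & \|e^{-st}U\|_{\mH^1(t<0)}+\|e^{-s't}U\|_{\mH^1(t>0)}.
\end{array}
\]
On $\Pi$, we abbreviate $\X^{s,s}$ to $\X^s$. The form $\int\sigma\nabla U\cdot\nabla V$ defines $L_s:\X^s\to(\X^{-s})^*$, and likewise $L_{s,s'}$. The coefficient is $\sigma^0$ on $\Om$, $\sigma^\infty$ on $\Xi$, and that of a junction on $\Pi$. A weight is \emph{admissible} if it is not the real part of an exponent of the corresponding end.

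\begin{proposition}\label{Kon}
On $\Om$, $\Xi$ and $\Pi$, the following holds for admissible weights. On $\Pi$, the indices may be pairs of weights.

(i) The operator $L_s$ is Fredholm and its transpose is $L_{-s}$. It is invertible for a straight interface in $\Pi$ with the same weight at both ends.

(ii) Let $\X^{\tilde s}\subset\X^s$. Then $\ind L_s-\ind L_{\tilde s}$ is the number of exponents whose real part lies between the two weights. If $U\in\X^s$ and $LU\in(\X^{-\tilde s})^*$, then $U$ is the sum of an element of $\X^{\tilde s}$ and of a combination of the singularities attached to these exponents, cut off near the relevant end. The coefficients and the norm of the remainder are at most $C(\|LU\|_{(\X^{-\tilde s})^*}+\|U\|_{\X^s})$.
\end{proposition}

This is Kondratiev's theory \cite{Kond,NaPl}, as extended to sign-changing coefficients in \cite{DaTe,BoDR,BoCC13,BCCC}. Its inputs are the local estimates near a smooth interface \cite{BoCC12} and a bound on the symbol. We recall that bound in the Appendix, to make plain that it holds for all our apertures and contrasts.

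Put $\iota_\alpha(s)=\frac12\operatorname{sgn}(s)\,\#\{\text{exponents with }|\Re\lambda|<|s|\}$. Parts (i) and (ii) give
\begin{equation}\label{index}
\ind L_s=-\iota_\vartheta(s)\text{ on }\Om,\quad \ind L_s=\iota_\vartheta(s)\text{ on }\Xi,\quad \ind L_{s,s'}=\iota_{\alpha'}(s')-\iota_\alpha(s)\text{ on }\Pi.
\end{equation}
For a straight interface, the commutator of $L$ with a cut-off $\chi(t)$ maps $\mL^2$ to $\mH^{-1}$. Hence (i) also gives
\begin{equation}\label{cacc}
\|\nabla v\|_{\{1<r<2\}}\le C(\|v\|+\|\mA^\delta v\|),\qquad v\in D(\mA^\delta).
\end{equation}

\subsection{Limit self-adjoint operators}
Let $\fA$ be $L^0$ with domain $\{u\in\X^1(\Om):L^0u\in\mL^2(\Om)\}$. For $\vartheta=\pi/4$ and $\mu>0$, the next result is in \cite[\S3]{CCN}.

\begin{proposition}\label{ext}
We have $D(\fA^*)=\psi\mathcal S\oplus D(\fA)$, and each $u=\psi S+\tilde u$ in this space satisfies
\begin{equation}\label{far}
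\|\psi S\|+\|\tilde u\|_{\X^1(\Om)}\le C(\|u\|+\|L^0u\|).
\end{equation}
In particular, $D(\fA^*)$ embeds compactly in $\mL^2(\Om)$. For real $S\in\mathcal S\setminus\{0\}$, the restriction of $\fA^*$ to $\operatorname{span}\{\psi S\}\oplus D(\fA)$ is self-adjoint.
\end{proposition}

\begin{proof}
Note that $\X^{-1}\subset\mL^2\subset(\X^{-1})^*$. Since $L_1$ is Fredholm, \eqref{far} holds on $D(\fA)$. Thus $\fA$ is closed and symmetric, with range $(\ker L_{-1})^\perp$.

The space $\mathcal D=\{u\in\X^{-1}:L^0u\in\mL^2\}$ is contained in $D(\fA^*)$. It equals $\psi\mathcal S\oplus D(\fA)$ by Proposition~\ref{Kon}(ii). Conversely, let $u\in D(\fA^*)$. Then $\fA^*u\perp\ker L_1$, so $\fA^*u=L^0u_1$ for some $u_1\in\mathcal D$. The difference $u-u_1$ is orthogonal to $\Ran\fA$, so it lies in $\ker L_{-1}\subset\mathcal D$. This proves the decomposition. Estimate \eqref{far} follows because $D(\fA)$ is closed and of finite codimension in $D(\fA^*)$.

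For real $S$ the restriction is symmetric. Its domain has codimension one in $D(\fA^*)$, so it is self-adjoint.
\end{proof}

\section{Near field problem and model operator}\label{s4}

\subsection{Near field solutions}
On $\Xi$, let $\mathcal T=\ker L_{-1}\subset\mL^2(\Xi)$ be the space of trapped modes, and let $N=\dim\mathcal T$. Assumption~1 of \cite{CCN} says that $N=0$. By \eqref{index}, $\ker L_1=\operatorname{span}\{Z\}\oplus\mathcal T$ for some real $Z$. By Proposition~\ref{Kon}(ii), every $U\in\ker L_1$ has the form
\begin{equation}\label{exp}
U=S_U+\beta_U\,\rho^{-\nu}\phi_\nu+\tilde U\quad\text{for }\rho>1,\qquad S_U\in\mathcal S,\quad\tilde U\in\X^{-s_1}(\Xi).
\end{equation}
Here and below, the terms containing $\beta_U$ are absent if $\vartheta>\pi/4$. We have $S_U=0$ exactly when $U\in\mathcal T$. Put $Z_0=S_Z\neq0$. For $R\ge1$, let $\ell(R)=1$ if $Z_0$ is bounded, and $\ell(R)=1+\ln R$ otherwise. Thus $\ell=1$ whenever $\kappa<\kappa_c$.

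\begin{lemma}\label{near}
Let $Y=Z-Z_0$ or $Y\in\mathcal T$. Then $Y\in\mL^2(\Xi)$ and, for $R\ge1$,
\[
\|Y\|_{\{R<\rho<2R\}}+R\|\nabla Y\|_{\{R<\rho<2R\}}\le CR^{1-\gamma},\qquad\Big|\int_{\rho<R}Z_0Y\Big|\le CR^{2-\gamma}\ell(R).
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{exp}. It gives $Y\in\mL^2(\Xi)$ because $\gamma>1$. If $\gamma<2$, the second bound follows from the first by dyadic summation.

Let $\gamma=2$. The product of $Z_0$ with the remainder in \eqref{exp} is integrable, since $s_1>2$. The other term is present only if $\vartheta=\pi/4$, and then $\mu>0$. It contributes multiples of $\int_1^R\rho^{-1\pm i\mu}d\rho$, which are bounded.
\end{proof}

\subsection{Definition of the model operator}
Let $W_1,\dots,W_N$ be a real orthonormal basis of $\mathcal T$. Define on $\Om$
\[
z=\frac{\psi\,Z(\cdot/\delta)}{\ell(1/\delta)},\qquad z_0=\frac{\psi\,Z_0(\cdot/\delta)}{\ell(1/\delta)},\qquad w=z-z_0,\qquad\omega_k=\delta^{-1}\psi\,W_k(\cdot/\delta).
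\]
The functions $z$ and $\omega_k$ belong to $D(\mA^\delta)$. The \emph{model operator} $\fA^\delta$ is $L^0$ with domain
\[
D(\fA^\delta)=\operatorname{span}\{z_0\}\oplus D(\fA).
\]
It is self-adjoint with compact resolvent. In the setting of \cite{CCN}, it is the operator defined there. If $\mu>0$, replacing $\delta$ by $\delta e^{-\pi/\mu}$ changes $z_0$ into $-z_0$. So $\fA^\delta$ is periodic in $\ln\delta$, and over one period $\R z_0$ runs through all the real lines of $\psi\mathcal S$.

Let $P$ be the orthogonal projection onto the span of the $\omega_k$, and let $Q=I-P$. We also set
\[
g=\mA^\delta z-\fA^\delta z_0,\qquad\wn f=\|(r+\delta)^{-2}f\|,\qquad\fn(t)=t\,\ell(t/\delta)/\ell(1/\delta).
\]

\begin{lemma}\label{scaled}
For $\delta\le t\le1$, both $\|z_0\|_{\{r<t\}}$ and $\|z_0\|_{\{t/2<r<t\}}$ lie between $c\,\fn(t)$ and $C\fn(t)$. For $\delta\le t\le4$,
\begin{align}
\|w\|_{\{t/2<r<t\}}&\le C(\delta/t)^\gamma\fn(t), & \|\omega_k\|_{\{t/2<r<t\}}&\le C(\delta/t)^{\gamma-1},\label{shell}\\
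\Big|\int_{r<t}(z^2-z_0^2)\Big|&\le C(\delta/t)^\gamma\fn(t)^2, & \Big|\int_{r<t}z\,\omega_k\Big|&\le C(\delta/t)^{\gamma-1}\fn(t).\label{mass}
\end{align}
Moreover, $g$ is supported in $\{1\le r\le2\}$, and
\begin{gather}
\|w\|\le C\delta,\qquad\|(r+\delta)^2w\|_{\{r<t\}}\le Ct^{3-\gamma}\delta^\gamma,\qquad\|g\|\le C\delta^\gamma,\label{wg}\\
\|\mA^\delta P\|\le C\eps,\qquad\|P\mA^\delta P\|\le C\eps^2,\qquad\|Pz\|\le C\eps,\qquad\|Pf\|\le C\eps\wn f.\label{P}
\end{gather}
\end{lemma}

\begin{proof}
For $R\ge1$, the functions $Z_0(R\,\cdot)/\ell(R)$ stay in a compact subset of $\mathcal S\setminus\{0\}$. This gives the first claim. The bounds \eqref{shell}, \eqref{mass} and $\|w\|\le C\delta$ are Lemma~\ref{near} after rescaling; for $t>1$, the factor $\psi^2$ is handled by an integration by parts in $r$. Dyadic summation of \eqref{shell} gives the second bound in \eqref{wg}, and also $\|(r+\delta)^2\omega_k\|\le C\eps$.

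The functions $g$ and $\mA^\delta\omega_k$ are obtained by applying the commutator $[L^0,\psi]$ to the rescaled $Z-Z_0$ and $W_k$. They are supported in $\{1\le r\le2\}$, and Lemma~\ref{near} bounds their norms by $C\delta^\gamma$ and $C\eps$. On that annulus, the norm of $\omega_k$ is also at most $C\eps$. Since the Gram matrix of the $\omega_k$ tends to the identity, \eqref{P} follows.
\end{proof}

\section{Main theorem}\label{s5}

By \eqref{P}, the operator $Q\mA^\delta Q$ is a bounded symmetric perturbation of $\mA^\delta$. Its restriction $\mB^\delta$ to $\Ran Q$ is therefore self-adjoint with compact resolvent. If $N=0$, then $\mB^\delta=\mA^\delta$. Put
\[
p=\gamma\quad\text{if }N=0,\qquad\qquad p=2\gamma-2\quad\text{if }N\ge1.
\]
Thus $p\le\gamma$, and $p=2$ in both cases when $\gamma=2$. The following estimate is proved in Section~\ref{s6}.

\begin{theorem}\label{res}
There is a unitary map $J:\Ran Q\to\mL^2(\Om)$, depending on $\delta$, such that
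\[
\|J(\mB^\delta+i)^{-1}J^*-(\fA^\delta+i)^{-1}\|\le C\delta^p.
\]
Moreover, $\|J^*u-u\|\le C\eps(\|u\|+\|\fA^\delta u\|)$ for all $u\in D(\fA^\delta)$.
\end{theorem}

Let $0_N$ be the zero operator on $\Cplx^N$. Put $\cA_0=\fA^\delta\oplus0_N$ and $\cA_1=Q\mA^\delta Q\simeq\mB^\delta\oplus0_N$. By the compact embedding of Proposition~\ref{ext}, the number of eigenvalues of $\fA^\delta$ in a fixed bounded interval is bounded uniformly in $\delta$. So we can choose $x=x(\delta)\in[1,2]$ with $\dist(x,\spec(\cA_0))\ge c$. If $x\notin\spec(\cA)$, we number the eigenvalues of $\cA$ from $x$:
\[
\dots\le E_{-1}(\cA)<x<E_0(\cA)\le E_1(\cA)\le\cdots.
\]

\begin{proposition}\label{weyl}
We have $\dist(x,\spec(\cA_1))\ge c$ and, for all $j\in\Z$,
\begin{equation}\label{chord}
\Big|\frac1{E_j(\cA_1)-x}-\frac1{E_j(\cA_0)-x}\Big|\le C\delta^p,\qquad|E_j(\cA_1)-E_j(\cA_0)|\le C(1+j^2)\delta^p.
\end{equation}
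The same holds with $\mB^\delta,\fA^\delta$ in place of $\cA_1,\cA_0$.
\end{proposition}

\begin{proof}
If $\mathcal R=(\cA+i)^{-1}$, then $(\cA-x)^{-1}=\mathcal R(I-(x+i)\mathcal R)^{-1}$. For $\cA=\cA_0$, the last inverse is uniformly bounded. By Theorem~\ref{res} and a Neumann series, $(\cA_1-x)^{-1}$ exists and is unitarily equivalent to an operator within $C\delta^p$ of $(\cA_0-x)^{-1}$.

Fix a square in $\Om^0_\pm\cap\{2<r<3\}$ and a bump function $\xi$ with small support. For large $m$, the square contains the disjoint supports of $m$ translates of $\xi(\sqrt m\,\cdot)$. On their span, both operators $\cA=\cA_0,\cA_1$ act as $-\sigma_\pm\Delta$. Hence, on that span,
\[
\pm((\cA-x)u,u)\ge cm\|u\|^2,\qquad\|(\cA-x)u\|\le Cm\|u\|.
\]
Apply the max-min principle to the compact operator $\pm(\cA-x)^{-1}$ with the test functions $(\cA-x)u$. It shows that there are at least $m$ eigenvalues above $c/m$. Thus $E_j(\cA)$ exists for all $j$, and $|E_j(\cA)|\le C(1+|j|)$.

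The first bound in \eqref{chord} is now Weyl's inequality for compact self-adjoint operators. The second follows on multiplying by the denominators. The proof for $\mB^\delta,\fA^\delta$ is identical.
\end{proof}

\begin{theorem}\label{main}
Let $\vartheta\in(0,\pi/2)$, let $\kappa$ satisfy \eqref{crit}, and consider any rounding. Let
$\dots\le\eta^\delta_{-1}<0\le\eta^\delta_0\le\cdots$
be the eigenvalues of $\fA^\delta\oplus0_N$, repeated according to multiplicity. Put $d_\delta=\dist(0,\spec(\fA^\delta))$. There are $C,\delta_0>0$ and integers $k_\delta$ with $|k_\delta|\le C$ such that, for all $\delta\le\delta_0$ and all $j\in\Z$,
\begin{align}
|\lambda^\delta_{j+k_\delta}-\eta^\delta_j|&\le C(1+j^2)\,\delta^\gamma&&\text{if }N=0,\label{main0}\\
|\lambda^\delta_{j+k_\delta}-\eta^\delta_j|&\le C\Big(1+j^2+\frac1{\delta^{\gamma-1}+d_\delta+|\eta^\delta_j|}\Big)\,\delta^{2\gamma-2}&&\text{if }N\ge1.\label{main1}
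\end{align}
\end{theorem}

The shift $k_\delta$ is needed only because eigenvalues cross zero, where the numbering starts. In the setting of \cite{CCN} we have $\gamma=2$, so \eqref{main0} gives \eqref{old} with $s=2$.

\begin{proof}
We first use the numbering from $x$. If $N=0$, the bound is \eqref{chord}.

Let $N\ge1$, so that $\delta^p=\eps^2$. Write $\mA^\delta=\cA_1+H+P\mA^\delta P$, where $H=P\mA^\delta Q+Q\mA^\delta P$ has norm at most $C\eps$. No eigenvalue reaches $x$ when these two perturbations are switched on. By \eqref{P}, the last one moves each $E_j$ by at most $C\eps^2$.

For $H$, we prove a quadratic bound of the kind known for Hermitian matrices \cite{LiLi}. The function $E(t)=E_j(\cA_1+tH)$, $t\in[0,1]$, is continuous and piecewise analytic, and $E'=(Hv,v)$ for a normalized eigenvector $v$ \cite[Chap.~VII]{Kato}. Projecting the eigenvalue equation gives
\[
|E|\,\|Pv\|\le\|H\|,\qquad\dist(E,\spec(\mB^\delta))\,\|Qv\|\le\|H\|.
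\]
Since $|E'|\le2\|H\|\,\|Pv\|\,\|Qv\|$, we obtain
\[
|E'|\le\frac{C\eps^2}{\eps+|E|+\dist(E,\spec(\mB^\delta))}.
\]
If $|E|\ge1$, this is at most $C\eps^2$. If $|E|\le1$, the first bound in \eqref{chord} gives
\[
|E_j(\cA_0)|\le|E|+C\eps,\qquad d_\delta\le\dist(0,\spec(\mB^\delta))+C\eps^2\le|E|+\dist(E,\spec(\mB^\delta))+C\eps^2.
\]
The denominator is then at least $c(\eps+d_\delta+|E_j(\cA_0)|)$. Integrating in $t$ and adding the second bound in \eqref{chord} proves \eqref{main1} for the numbering from $x$.

Finally, $\cA_0$ has a bounded number of eigenvalues in $[-1,x)$. By the comparison just made, $\mA^\delta$ has a bounded number in $[0,x)$. Returning to the numbering from $0$ therefore shifts the indices by bounded integers.
\end{proof}

The next theorem, proved in Section~\ref{s7}, concerns the sharpness of these bounds.

\begin{theorem}\label{sharp}
Let $\vartheta\in(0,\pi/2)$ and $\kappa\in(-1,\kappa_c)$.

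(i) There are a rounding with $N=0$, a domain and an index $j$ such that
\[
\limsup_{\delta\to0}\ \delta^{-\gamma}\dist(\eta^\delta_j,\spec(\mA^\delta))>0.
\]
If $\vartheta\ge\pi/4$, the pair $(\Om,\Sigma^0)$ can be prescribed arbitrarily.

(ii) There are a rounding with $N=1$ and a domain such that, for $j=0$ or $j=-1$, the quantity $\dist(\lambda_j^\delta,\spec(\fA^\delta))$ does not tend to zero.

(iii) If $\vartheta\le\pi/4$, the example in (ii) can be chosen with the following property. Along a sequence $\delta\to0$ on which $0\in\spec(\fA^\delta)$, the two eigenvalues of $\mA^\delta$ nearest to zero are $\pm c\,\delta^{\gamma-1}(1+o(1))$, with $c>0$.
\end{theorem}

We do not claim optimality for the power of $j$, for the endpoint $\kappa=\kappa_c$, or for the last term of \eqref{main1} when $\vartheta>\pi/4$.

\section{Asymptotic analysis for the source term problem}\label{s6}

\subsection{Uniform decomposition}
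By \eqref{far}, each $u\in D(\fA^\delta)$ can be written
\begin{equation}\label{decu}
u=az_0+\tilde u,\qquad|a|+\|r^{-2}\tilde u\|+\|r^{-1}\nabla\tilde u\|\le C(\|u\|+\|\fA^\delta u\|).
\end{equation}
The domain of $\mA^\delta$ has a similar structure.

\begin{lemma}\label{dec}
Each $v\in D(\mA^\delta)$ can be written $v=bz+\omega+\tilde v$, with $\omega\in\Ran P$ and
\[
|b|+\wn{\tilde v}+\delta^{-1}\|\nabla\tilde v\|_{\{r<\delta\}}\le C(\|v\|+\|\mA^\delta v\|).
\]
\end{lemma}

\begin{proof}
Assume $\|v\|+\|\mA^\delta v\|=1$. By \eqref{cacc}, $\|L^\delta(\psi v)\|\le C$. The function $V=(\psi v)(\delta\,\cdot)$ belongs to $\X^1(\Xi)$, and
\[
\|L^\infty V\|_{(\X^{-1})^*}\le\|L^\infty V\|_\Xi\le C\delta.
\]
Since $L_1$ has closed range, $V=U+\tilde V$ with $U\in\ker L_1$ and $\|\tilde V\|_{\X^1(\Xi)}\le C\delta$. Define $b$, $\omega$ and $\tilde v$ by
\[
\psi\,U(\cdot/\delta)=bz+\omega,\qquad\tilde v=(1-\psi^2)v+\psi\,\tilde V(\cdot/\delta).
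\]
Rescaling gives the two bounds on $\tilde v$. Finally, $bQz=Q(v-\tilde v)$ is bounded, and $\|Qz\|\ge c$ by Lemma~\ref{scaled}.
\end{proof}

With these decompositions, put $v'=bz+\tilde v$ and
\begin{equation}\label{defG}
\mathcal G=(\fA^\delta u,\ bz_0+\tilde v)-(az+\tilde u,\ \mA^\delta v').
\end{equation}
Expand this expression and use the symmetry of the two operators. Since $\tilde u,\tilde v\in\mH^1_0(\Om)$, we find
\begin{equation}\label{green}
\mathcal G=-ab\,(L^0z_0,w)-a\,(g,v')-b\,(\tilde u,g)+\int_{r<\delta}(\sigma^0-\sigma^\delta)\nabla\tilde u\cdot\nabla\tilde v.
\end{equation}
The function $L^0z_0$ is bounded in $\mL^2$ and supported in $\{1\le r\le2\}$. So Lemma~\ref{scaled} gives a factor $\delta^\gamma$ in the first three terms. Estimate \eqref{decu} and Lemma~\ref{dec} give a factor $\delta^2$ in the last one. Hence
\begin{equation}\label{Gbound}
|\mathcal G|\le C\delta^\gamma(\|u\|+\|\fA^\delta u\|)(\|v\|+\|\mA^\delta v\|).
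\end{equation}

\subsection{The identification operator}
In view of \eqref{defG}, we look for a map which replaces $z$ by $z_0$, annihilates the trapped modes and hardly changes the remainders.

\begin{proposition}\label{J}
There is a real operator $J$ on $\mL^2(\Om)$ such that $JJ^*=I$, $J^*J=Q$ and
\[
\|Jz-z_0\|\le C\delta^p,\qquad\|Jf-f\|\le C\delta^p\wn f\quad\text{for all }f\in\mL^2(\Om).
\]
\end{proposition}

\begin{proof}
Let $R$ be a large constant, to be fixed below. Put
\[
t_k=2^kR\delta,\qquad h_k=(\delta/t_k)^p,\qquad S_0=\Om\cap\{r<t_0\},\qquad S_k=\Om\cap\{t_{k-1}<r<t_k\}\quad(k\ge1).
\]
We construct $J=J_3J_2J_1$, where $J_2,J_3$ are unitary and each factor satisfies
\begin{equation}\label{each}
\|J_mf-f\|^2\le C\sum_{k\ge0}h_k^2\|f\|_{S_k}^2.
\end{equation}
Since $p\le2$, the right side is at most $C\delta^{2p}\wn f^2$. Also $\|Jf-f\|\le\sum_m\|J_mf-f\|$. So \eqref{each} implies the last bound of the proposition.

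\medskip\noindent$\star$ \emph{Removal of the trapped modes.}
If $N=0$, take $J_1=I$. Otherwise we borrow the transformation of the double commutation method \cite{GeTe}. Let $\bo=(\omega_1,\dots,\omega_N)^\top$ and
\[
G(t)=\int_{r<t}\bo\bo^\top,\qquad c_f(t)=\int_{r<t}\bo f.
\]
For large $R$, we have $G(t)\ge I/2$ for all $t\ge t_0$. The restrictions of the $\omega_k$ to $S_0$ have an infinite-dimensional orthogonal complement in $\mL^2(S_0)$. On $S_0$, define $J_1f$ by projecting $f|_{S_0}$ onto this complement and then applying any real unitary map from the complement onto $\mL^2(S_0)$. For $r>t_0$, put
\[
J_1f=f-\bo^\top G(r)^{-1}c_f(r).
\]
Then
\begin{equation}\label{iso}
\int_{r<t}(J_1f)^2=\int_{r<t}f^2-c_f(t)^\top G(t)^{-1}c_f(t),\qquad t\ge t_0.
\end{equation}
Indeed, the two sides agree at $t_0$ and have the same derivative. Taking $t$ large gives $\|J_1f\|=\|Qf\|$.

The map $J_1$ is onto. Given $f_1$, first choose $f$ on $S_0$ so that $J_1f=f_1$ there. For $r>t_0$, put $f=f_1+\bo^\top\mathbf k(r)$, where
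\[
G(t)\mathbf k'(t)=\int_{r=t}\bo f_1,\qquad\mathbf k(t_0)=G(t_0)^{-1}c_f(t_0).
\]
Then $c_f=G\mathbf k$, so $J_1f=f_1$. Thus $J_1J_1^*=I$ and $J_1^*J_1=Q$.

By \eqref{shell} and $p=2\gamma-2$,
\[
\|J_1f-f\|_{S_k}\le C\sum_{l\le k}2^{-(k-l)(\gamma-1)}h_l\|f\|_{S_l},
\]
with a constant depending on $R$. Young's inequality for convolutions gives \eqref{each} for $J_1$.

\medskip\noindent$\star$ \emph{Redistribution of mass.}
Let $z_1=J_1z$ and $m_k=\int_{r<t_k}(z_1^2-z_0^2)$. For $t_k\le4$, the bounds \eqref{shell}, \eqref{mass} and \eqref{iso} give
\begin{equation}\label{mk}
|m_k|\le Ch_k\,\fn(t_k)^2\quad(k\ge0),\qquad\|z_1-z_0\|_{S_k}\le Ch_k\,\fn(t_k)\quad(k\ge1).
\end{equation}
Here $C$ does not depend on $R$. Let $n$ be the largest odd integer with $t_n\le1$. Define $z_2=z_0$ for $r>t_n$, and $z_2=\alpha_kz_0$ on $S_k$ for $k\le n$. The numbers $\alpha_k>0$ are determined by
\[
\|z_2\|_{S_k}^2=\|z_0\|_{S_k}^2+m_k\quad(k\text{ even}),\qquad\|z_2\|_{S_k}^2=\|z_0\|_{S_k}^2-m_{k-1}\quad(k\text{ odd}).
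\]
We have $\|z_0\|_{S_k}\ge c\,\fn(t_k)$ and $h_k\le R^{-p}$. By \eqref{mk}, we can fix $R$ so large that the $\alpha_k$ exist and $|\alpha_k-1|\le Ch_k\le1/2$. By construction:
\begin{itemize}
\item $z_1$ and $z_2$ have equal norms on each of the blocks $S_0,\ S_1\cup S_2,\ \dots,\ S_{n-2}\cup S_{n-1}$;
\item $z_2$ and $z_0$ have equal norms on each of the blocks $S_0\cup S_1,\ \dots,\ S_{n-1}\cup S_n$.
\end{itemize}

\noindent$\star$ \emph{Two layers of rotations.}
Let $f,f'$ be real vectors with the same nonzero norm. The rotation in their plane which sends $f$ to $f'$ differs from the identity by $\|f-f'\|/\|f\|$ in operator norm. Let $J_2$ rotate $z_1$ to $z_2$ on each block of the first family. Let $J_3$ rotate $z_2$ to $z_0$ on each block of the second family. Both act as the identity outside their blocks.

By \eqref{mk} and the bound on $\alpha_k$, the rotation on a block containing $S_k$ is within $Ch_k$ of the identity. For $k=0$ this is trivial, since $R$ is now fixed. This proves \eqref{each} for $J_2$ and $J_3$.

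Finally, $J_3z_2=z_0$, and $J_2z_1=z_2$ for $r<t_{n-1}$. Hence $\|Jz-z_0\|=\|z_1-z_2\|_{\{r>t_{n-1}\}}$. Since $t_{n-1}>1/8$ and these functions vanish for $r>2$, this is at most $C\delta^p$ by \eqref{mk}.
\end{proof}

\subsection{Proof of Theorem \ref{res}}
Take $u\in D(\fA^\delta)$ and $v\in D(\mB^\delta)$ with graph norms at most one. By \eqref{P}, $\|\mA^\delta v\|\le C$. Decompose $u$ and $v$ as above, and put $u'=az+\tilde u$.

Since $Pv=0$, we have $\omega=-Pv'$. So \eqref{P} gives
\[
\|\omega\|+\|Pu'\|\le C\eps,\qquad\|\mA^\delta\omega\|+\|\mA^\delta Pu'\|\le C\eps^2.
\]
These terms vanish if $N=0$, and $\eps^2=\delta^p$ otherwise. By Proposition~\ref{J}, we have in $\mL^2(\Om)$
\[
Jv=Jv'=bz_0+\tilde v+O(\delta^p),\qquad Ju'=u+O(\delta^p).
\]
Applying $J^*$ to the second relation gives $J^*u=Qu'+O(\delta^p)$. In particular $J^*u=u+O(\eps)$, because $u'-u=aw$. Moreover, by \eqref{Gbound},
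\[
(\fA^\delta u,Jv)-(J^*u,\mB^\delta v)=\mathcal G-(u',\mA^\delta\omega)+(\mA^\delta Pu',v)+O(\delta^p)=O(\delta^p).
\]
This bound extends to complex $u,v$ by linearity. Choose $u=(\fA^\delta+i)^{-1}f$ and $v=(\mB^\delta-i)^{-1}J^*f_1$. The left side becomes
\[
\big(J(\mB^\delta+i)^{-1}J^*f-(\fA^\delta+i)^{-1}f,\ f_1\big),
\]
which is therefore bounded by $C\delta^p\|f\|\|f_1\|$.\qed

\begin{remark}\label{plain}
Let $N=0$ and $\mu>0$. Then $\|(\mA^\delta+i)^{-1}-(\fA^\delta+i)^{-1}\|$ lies between $c\delta$ and $C\delta$. The upper bound follows from \eqref{Gbound} and $\|w\|\le C\delta$. For the lower bound, apply the difference to $(\fA^\delta+i)z_0$. The result is $w-(\mA^\delta+i)^{-1}(g+iw)$. Lemmas~\ref{scaled} and~\ref{dec} give $|(w,v)|\le C\delta^\gamma(\|v\|+\|\mA^\delta v\|)$, so the second term is $O(\delta^\gamma)$ by duality. On the other hand $\|w\|\ge c\delta$, because $Z\ne Z_0$: the latter has infinite energy near the origin.
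\end{remark}

\section{Examples and optimality}\label{s7}

In this section $\kappa<\kappa_c$, so $\mu>0$ and $\ell=1$.

\subsection{Deformation of a junction}
We use interior variations, in the spirit of Schiffer's work on Fredholm eigenvalues \cite{Schi}. Identify $(t,\theta)$ with $t+i\theta$, and let $\partial,\bar\partial$ be the complex derivatives. Let $\Theta\in C_0^\infty(\overline\Pi,\Cplx)$ be real on $\partial\Pi$. For small $h$, the map $\mathrm{id}+h\Theta$ sends a junction to another one. After pull-back, the new operator is $L+hL'_\Theta+O(h^2)$ in every weighted space. Here
\[
\langle L'_\Theta U,V\rangle=\int_\Pi\sigma\big((\Div\Theta)I-D\Theta-D\Theta^\top\big)\nabla U\cdot\nabla V=-8\Re\int_\Pi\sigma\,\partial U\,\partial V\,\bar\partial\Theta.
\]

\begin{lemma}\label{generic}
Let $s,s'$ be admissible.

(i) If $U\in\ker L_{s,s'}$ and $V\in\ker L_{-s,-s'}$ are real and nonzero, then $\langle L'_\Theta U,V\rangle\neq0$ for some $\Theta$.

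(ii) If $\ind L_{s,s'}\le0$, an arbitrarily small deformation makes $L_{s,s'}$ injective.
\end{lemma}

\begin{proof}
(i) Suppose the contrary. The function $\mathcal H=\sigma\,\partial U\,\partial V$ is integrable on $\Pi$. Extend it to the cylinder $\Cplx/2\pi i\Z$ by $\mathcal H(t,-\theta)=\overline{\mathcal H(t,\theta)}$. Every test function on the cylinder is of the form $\Theta_1+i\Theta_2$, where $\Theta_1,\Theta_2$ have this same symmetry. The integral of $\mathcal H\bar\partial\Theta_k$ over the cylinder equals $2\Re\int_\Pi\mathcal H\bar\partial\Theta_k=0$. By Weyl's lemma, $\mathcal H$ is holomorphic.

The Fourier coefficients of $\mathcal H$ in $\theta$ are multiples of $e^{kt}$ and are integrable on $\R$. So $\mathcal H=0$. Hence one of $U,V$ is constant, and therefore zero, below the interface. Its Cauchy data on the interface vanish, so it is zero above as well. This is a contradiction.

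(ii) If the kernel is nontrivial, so is the cokernel. By Lyapunov--Schmidt reduction, the deformed kernel is isomorphic to that of a matrix $h\mathcal M+O(h^2)$. Here $\mathcal M$ is the matrix of $\langle L'_\Theta U,V\rangle$ on the two kernels. By (i), we can arrange that $\mathcal M\ne0$. The dimension of the kernel then drops for small $h\ne0$. Repeat this finitely many times.
\end{proof}

\subsection{A rounding with a trapped mode}
We close a cavity with a barrier which transmits nothing, as Chesnel and Pagneux \cite{ChPa} do in acoustic waveguides. Our barrier is a long stretch of aperture $2\pi/3$. Its leading exponents are not real, so the tunnelling amplitude changes sign as its length varies.

\begin{proposition}\label{trapped}
There is a rounding with $N=1$. If $\vartheta\le\pi/4$, it can be chosen so that its trapped mode $W$ satisfies $\beta_W\ne0$.
\end{proposition}

\begin{proof}
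After a dilation, any junction from $\pi/2$ to $\vartheta$ defines a rounding through $\rho=e^t$. By Lemma~\ref{expo} and Proposition~\ref{Kon}(ii), the kernels of $L_{\pm1/2}$ on $\Pi$ are the kernels of $L_{\pm1}$ on $\Xi$.

\medskip\noindent$\star$ \emph{Three junctions.}
Choose junctions $\Gamma_1$ from $\pi/2$ to $\vartheta$ and $\Gamma_3$ from $2\pi/3$ to $\vartheta$. We require that $L_{-1/2}$ be injective for both, and that $L_{2,s_1}$ be injective for $\Gamma_3$. By \eqref{index}, these operators have indices $-1$, $-1$ and at most $0$. Since injectivity is stable under small deformations, Lemma~\ref{generic} allows this choice.

For $m=1,3$, the kernel of $L_{1/2}$ on $\Gamma_m$ is spanned by a real function $Z_m$. Let $\Gamma_2$ be the image of $\Gamma_3$ under $t\mapsto-t$. On $\Gamma_2$, the operator $L_{-1/2}$ is onto, and its kernel is spanned by $Z_2(t,\theta)=Z_3(-t,\theta)$.

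Let $\lambda_*=3/2+i\tau$, with angular function $\phi_*$. Every real $V\in\ker L_{1/2,s_1}$ on $\Gamma_3$ has the form
\[
V=\Re(c_Ve^{\lambda_*t}\phi_*)+\tilde V\quad\text{near }-\infty,\qquad\tilde V\in\X^{2,s_1}.
\]
By the choice of $\Gamma_3$, the map $V\mapsto c_V\in\Cplx$ is injective. In particular $c_{Z_3}\ne0$.

\medskip\noindent$\star$ \emph{Gluing.}
Place $\Gamma_1,\Gamma_2,\Gamma_3$ at $t=-T,0,T'$, with $T,T'$ large, and join them by straight segments. This gives a junction from $\pi/2$ to $\vartheta$. Choose real $f_m\in C_0^\infty(\Pi)$ with $\int f_mZ_m=1$. On $\X^{-1/2}\times\R^2$, consider the operator of index zero
\[
\mathcal L(U,c_1,c_3)=\Big(LU-c_1f_1(\cdot+T)-c_3f_3(\cdot-T'),\ \int f_2U\Big),
\]
where the translations act on $t$. The maps $(U,c)\mapsto LU-cf_m$ on $\Gamma_m$, $m=1,3$, are isomorphisms. So is the map $U\mapsto(LU,\int f_2U)$ on $\Gamma_2$. A translation multiplies the norms of $\X^{-1/2}$ and $(\X^{1/2})^*$ by the same factor.

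Take a partition of unity $\chi_1(t)+\chi_2(t)+\chi_3(t)=1$, with $\chi_m=1$ near the $m$-th junction and $|\chi_m'|\le C/\min(T,T')$. The commutators $[L,\chi_m]:\X^{-1/2}\to(\X^{1/2})^*$ have norm $O(1/\min(T,T'))$. Apply the three isomorphisms to the $\chi_mU$ and absorb the commutators. This gives
\[
\|U\|_{\X^{-1/2}}\le C\|\mathcal L(U,c_1,c_3)\|
\]
uniformly for large $T,T'$. So $\mathcal L$ is injective, hence invertible.

Let $(U,c_1,c_3)=\mathcal L^{-1}(0,1)$. The estimate applied to $U-\chi_2Z_2$ shows that $U\to Z_2$ in $\mH^1_{\rm loc}$ as $T,T'\to\infty$. The numbers $c_1,c_3$ depend continuously on $(T,T')$. To see this, use a change of the variable $t$ which is a translation near each junction.

\medskip\noindent$\star$ \emph{Cancellation of the sources.}
Put $[U,V]=\int_0^\pi\sigma(U\partial_tV-V\partial_tU)\,d\theta$. For two solutions on a straight part, this quantity does not depend on $t$. It is therefore continuous for the $\mH^1_{\rm loc}$ topology. For a fixed large $t_1$, Green's formula gives
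\[
c_1=[U,Z_1(\cdot+T)]_{t=-t_1},\qquad c_3=-[U,Z_3(\cdot-T')]_{t=t_1}.
\]
In these brackets, replace $U$ by its limit $Z_2$, and replace the translated function by its leading term. The resulting brackets on $\Gamma_2$ can be evaluated as $t\to-\infty$ and $t\to+\infty$ respectively. There only the leading term of $Z_2$ contributes. We obtain
\begin{equation}\label{osc}
c_1=\Re(c_0e^{i\mu T})+o(1),\qquad e^{3T'/2}\,[U,V(\cdot-T')]_{t=t_1}=\Re(c_*c_Ve^{-i\tau T'})+o(|c_V|)
\end{equation}
for every $V$ as above. Here $c_*=c_{Z_3}\lambda_*\int\sigma\phi_*^2$. The constant $c_0$ is a nonzero multiple of $\mu\int\sigma\phi^2$, because $Z_1$ and $Z_2$ have nonzero oscillating parts. By Lemma~\ref{expo}(iii), $c_0c_*\ne0$.

Take $V=Z_3$. There are rectangles in the $(T,T')$ plane, arbitrarily far out, such that $c_1$ has opposite signs on the two vertical sides and $c_3$ has opposite signs on the two horizontal sides. By the Poincar\'e--Miranda theorem, $c_1=c_3=0$ at some point of each rectangle. At such a point, $W=U$ is a trapped mode. A trapped mode with $\int f_2W=0$ gives an element of $\ker\mathcal L$, so $N=1$.

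Finally, let $\vartheta\le\pi/4$. Then $\ind L_{1/2,s_1}=2$ on $\Gamma_3$, so $V\mapsto c_V$ is onto $\Cplx$. If $\beta_W=0$, then $W\in\X^{-1/2,-s_1}$, and Green's formula on $\{t>t_1\}$ gives $[W,V(\cdot-T')]_{t=t_1}=0$ for every $V$. For large $T,T'$, this contradicts \eqref{osc} with $c_V=e^{i\tau T'}/c_*$.
\end{proof}

\subsection{The second term of the expansion}
Fix $\delta_*>0$ and let $\delta_n=\delta_*e^{-n\pi/\mu}$, so that $\fA^{\delta_n}=\fA^{\delta_*}$. For $\vartheta\le\pi/4$, put $y=\psi r^{-\nu}\phi_\nu$. The function $L^0y$ is supported in $\{1\le r\le2\}$. By \eqref{exp}, there are constants $M\in\R$ and $c'\in\Cplx$ such that
\begin{equation}\label{M}
m(R):=\int_{\rho<R}(Z^2-Z_0^2)=M+\Re(c'R^{2-\gamma+i\mu})+o(R^{2-\gamma}),\qquad R\to\infty.
\end{equation}
If $\gamma<2$, we take $M=0$.

\begin{proposition}\label{second}
Let $N=0$. Let $\eta$ be a simple eigenvalue of $\fA^{\delta_*}$, with normalized eigenfunction $u=az_0+\tilde u$. For $\delta=\delta_n$, the eigenvalue $\lambda$ of $\mA^\delta$ nearest to $\eta$ satisfies
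\[
\lambda=\eta+\delta^\gamma\big(-\eta Ma^2+(-1)^nD+o(1)\big),
\]
where $D$ does not depend on $n$. If $\eta=0$ and $\vartheta\le\pi/4$, then $|D|=2|a\,\beta_Z\,(u,L^0y)|$.
\end{proposition}

\begin{proof}
Along the sequence, $a$ and $z_0$ both carry a factor $(-1)^n$, while $u$ and $\tilde u$ are fixed. By Theorem~\ref{res}, $\lambda\to\eta$, and a normalized eigenfunction $v=bz+\tilde v$ tends to $u$.

The quantities $b$ and $\wn{\tilde v}$ are bounded, whereas $r^{-2}z_0\notin\mL^2$. Since $\tilde v-\tilde u=(a-b)z_0+o(1)$ in $\mL^2$, Fatou's lemma forces $b-a\to0$. It follows that $(r+\delta)^{-2}\tilde v\to r^{-2}\tilde u$ weakly. By \eqref{exp} and \eqref{wg}, we also have the strong limits
\[
\delta^{-\gamma}(r+\delta)^2w\to\beta_Zr^2y,\qquad\delta^{-\gamma}g\to\beta_ZL^0y\qquad\text{in }\mL^2(\Om).
\]
Definition \eqref{defG} reads
\[
(\lambda-\eta)(u,v)=-\eta b\,(u,w)-\lambda a\,(w,v)-\mathcal G.
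\]
In \eqref{green}, the integral is $o(\delta^2)$, because $\|r^{-1}\nabla\tilde u\|_{\{r<\delta\}}\to0$. Moreover $(L^0z_0,y)=(z_0,L^0y)$, since the bracket of $r^{\pm i\mu}\phi$ with $r^{-\nu}\phi_\nu$ is constant and tends to zero at infinity. Hence $-\mathcal G=2a\beta_Z\delta^\gamma(u,L^0y)+o(\delta^\gamma)$.

By Lemma~\ref{scaled}, $(z_0,w)$ and $(z,w)$ are $O(\delta^\gamma)$. We conclude that
\[
\lambda-\eta=-\eta a^2(\|z\|^2-\|z_0\|^2)+2a\beta_Z\delta^\gamma\big((u,L^0y)-\eta(\tilde u,y)\big)+o(\delta^\gamma).
\]
Finally, \eqref{M} gives a constant $D_1$ such that
\[
\|z\|^2-\|z_0\|^2=-\delta^2\int_1^2(\psi^2)'(t)\,m(t/\delta)\,dt=\delta^\gamma\big(M+(-1)^nD_1+o(1)\big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

$\star$ \emph{A rounding with $N=0$ and a nonzero second term.}
Start from the junction of Proposition~\ref{trapped}. For it, $\ker L_{1/2}=\operatorname{span}\{Z,W\}$, and the cokernel is spanned by $W$. By Lemma~\ref{generic}(i), the linear forms $\Theta\mapsto\langle L'_\Theta Z,W\rangle$ and $\Theta\mapsto\langle L'_\Theta W,W\rangle$ are independent. Choose $\Theta$ so that their values are $1$ and $0$.

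The reduced matrix of the deformation is $h(1,0)+O(h^2)$. For small $h\ne0$, the kernel is therefore one-dimensional, so $N=0$. It has a generator $Z_h$ whose pull-back tends to $W$ in $\X^{1/2}$. The deformation has compact support, so by Proposition~\ref{Kon}(ii) each of the three terms in \eqref{exp} converges. In particular $S_{Z_h}\to0$ and $\beta_{Z_h}\to\beta_W$. If $\gamma=2$, it follows that $M\to\|W\|^2_\Xi$.

We thus have a rounding with $N=0$ such that $M\ne0$ if $\vartheta\ge\pi/4$, and $\beta_Z\ne0$ if $\vartheta\le\pi/4$.

\medskip\noindent$\star$ \emph{A suitable domain.}
We construct $\Om$ such that
\begin{equation}\label{dom}
\ker\fA=\{0\},\qquad\ker\fA^*=\operatorname{span}\{\zeta\},\qquad(\zeta,L^0y)\ne0\ \text{ if }\vartheta\le\pi/4.
\end{equation}
Start from the half disk of radius $4$ with a radial interface, which is a half strip in the variable $t$. By odd reflection, an element of $\ker\fA$ gives an exponentially decaying solution in the straight strip. It vanishes by Proposition~\ref{Kon}(i). So $L_{-1}$ is onto, and its kernel is spanned by $\zeta=\sin(\mu\ln(r/4))\phi$. Surjectivity persists under $C^1$-small deformations supported in $\{r>3\}$, and $\zeta$ varies continuously.

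If $\vartheta\le\pi/4$, replace the arc $r=4$ by $r=4-h\xi(\theta)$. Here $h>0$ is small, and $\xi\ge0$ is a nonzero bump supported in a subinterval of $(0,\vartheta)$ where $\phi_\nu\neq0$. Put $V=(r^{-\nu}-4^{-2\nu}r^\nu)\phi_\nu$. Green's formula for $\zeta$ and $y-V$ gives
\[
(\zeta,L^0y)=-\int_{\partial\Om}\sigma^0\,V\,\partial_n\zeta.
\]
On $\partial\Om$, the function $V$ vanishes except on the dent, where it has one sign. On the dent, $\partial_n\zeta\to\mu\phi/4>0$ uniformly as $h\to0$, by elliptic regularity for the Laplacian. So the integral is nonzero.

A last $C^1$-small deformation makes the boundary straight near $O'$ and preserves \eqref{dom}.

\medskip\noindent$\star$ \emph{Proof of (i).}
Let $\eta$ be real with $\ker(\fA-\eta)=\{0\}$. The operator $\fA^*-\eta$ has index one, so its kernel is spanned by a real $u\notin D(\fA)$. Hence $\eta$ is a simple eigenvalue of some $\fA^{\delta_*}$, with $a\ne0$. Its index $j$ is constant along $(\delta_n)$. We apply Proposition~\ref{second} to the rounding constructed above.

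If $\vartheta\ge\pi/4$, take any domain and any such $\eta\ne0$. Then $\eta Ma^2\ne0$, so the coefficient of $\delta^2$ is nonzero for at least one parity of $n$. If $\vartheta<\pi/4$, take the domain \eqref{dom} and $\eta=0$. Then $D\ne0$.

\medskip\noindent$\star$ \emph{Proof of (ii).}
Take the rounding of Proposition~\ref{trapped} and the domain \eqref{dom}. Since $\eta^\delta_0=0$, Theorem~\ref{main} shows that $\min(|\lambda^\delta_{-1}|,|\lambda_0^\delta|)\to0$. Choose $\delta_*$ with $\zeta\notin D(\fA^{\delta_*})$. Then $d_{\delta_n}$ is a positive constant, and the claim follows.

\medskip\noindent$\star$ \emph{Proof of (iii).}
In the same example, choose $\delta_*$ with $\zeta\in D(\fA^{\delta_*})$, and let $\delta=\delta_n$. Normalize $\zeta$ and $W=W_1$. By Theorem~\ref{res}, $\mB^\delta$ has a simple eigenvalue of size $O(\eps^2)$, with a normalized eigenfunction $v\to\zeta$. The rest of its spectrum stays away from zero.

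Since $\|\mA^\delta-\cA_1\|\le C\eps$, the operator $\mA^\delta$ has exactly two eigenvalues near zero. Up to $O(\eps^2)$, they are the eigenvalues of its compression to $\operatorname{span}\{v,\omega_1\}$. The diagonal entries of this compression are $O(\eps^2)$. By \eqref{exp}, the off-diagonal entry is
\[
(\mA^\delta\omega_1,v)/\|\omega_1\|=\eps\big(\beta_W(L^0y,\zeta)+o(1)\big).
\]
This proves (iii) with $c=|\beta_W(L^0y,\zeta)|>0$.\qed

\section*{Appendix}

\noindent\textbf{Proof of Lemma \ref{expo}.}
Let $\varphi_\lambda$ solve $(\sigma\varphi')'+\lambda^2\sigma\varphi=0$ with $\varphi(0)=0$ and $\varphi'(0)=1$. Then
\[
\varphi_\lambda(\pi)=\frac{\sin(\lambda\alpha)\cos(\lambda(\pi-\alpha))+\kappa\cos(\lambda\alpha)\sin(\lambda(\pi-\alpha))}{\lambda}=\frac{1+\kappa}2F(\lambda).
\]
So $F$ is the characteristic function of the angular problem. At a zero, differentiation of the equation in $\lambda$ gives
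\[
2\lambda\int_0^\pi\sigma\varphi_\lambda^2=\sigma_+\varphi_\lambda'(\pi)\,\partial_\lambda\varphi_\lambda(\pi),
\]
which proves (iii). Part (ii) is clear for $\alpha=\pi/2$. For $\alpha=2\pi/3$, it follows from $K>1$ and
\[
\lambda F(\lambda)=\sin(\pi\lambda/3)\big(1+K+2\cos(2\pi\lambda/3)\big).
\]

For $\alpha=\vartheta$, we have $q\in(0,1)$, and \eqref{crit} means $Kq\ge1$. If $Kq=1$, then $0$ is a zero of the even function $F$. If $Kq>1$, the equation $\sinh\pi\mu=K\sinh q\pi\mu$ has a positive root. In both cases there are at least two zeros on the imaginary axis.

To count the zeros, let $K$ vary in $(0,\infty)$. The zeros have bounded imaginary parts as long as $K$ is bounded. On a line $\Re\lambda=m\in\Z$,
\[
\Re(\lambda F(\lambda))=-K\sin(q\pi m)\cosh(q\pi\operatorname{Im}\lambda).
\]
So no zero lies on $\Re\lambda=\pm1$, nor on $\Re\lambda=\pm2$ if $q\ne1/2$. The numbers of zeros between these lines can therefore be computed as $K\to0$. In that limit, the zero near $m\neq0$ is
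\[
m+(-1)^mK\sin(q\pi m)/\pi+O(K^2).
\]
Hence there are exactly two zeros in $|\Re\lambda|<1$. In $1<\Re\lambda<2$ there is none if $q<1/2$. If $q>1/2$ there is exactly one, and it is real by symmetry. For $q=1/2$, we have $K\ge2$, and the claim follows from $\lambda F(\lambda)=\sin(\pi\lambda/2)(2\cos(\pi\lambda/2)-K)$.\qed

\medskip\noindent\textbf{The symbol bound behind Proposition \ref{Kon}.}
This is the $\mathtt T$-coercivity argument of \cite{BoCC12,BoCC13}. Let $\chi$ be a cut-off equal to $1$ near $\alpha$, with small support. For $\varphi\in\mH^1_0(0,\pi)$, put
\[
\mathtt T\varphi=\varphi\ \text{ on }(\alpha,\pi),\qquad\mathtt T\varphi=-\varphi+2\chi\,\varphi(2\alpha-\cdot)\ \text{ on }(0,\alpha).
\]
For real $\xi$, let $a_+$ and $a_-$ be the values of $(\|\varphi'\|^2+\xi^2\|\varphi\|^2)^{1/2}$ on these two intervals. Since $|\sigma_-|<\sigma_+$, we have for large $|\xi|$
\[
\Re\int_0^\pi\sigma\big(\varphi'\,\overline{(\mathtt T\varphi)'}+\xi^2\varphi\,\overline{\mathtt T\varphi}\big)\ge\sigma_+a_+^2+|\sigma_-|a_-^2-2|\sigma_-|\Big(1+\frac C{|\xi|}\Big)a_+a_-\ge c(a_+^2+a_-^2).
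\]
For bounded $s$, replacing $\xi^2$ by $-(s+i\xi)^2$ causes a relative error $O(1/|\xi|)$. The symbol is thus invertible on every admissible line, uniformly in the norms with parameter.

\end{document}
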